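\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Unbounded Arnold diffusion for a complete family of perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the \emph{a priori} unstable Hamiltonian
$\pm(p^2/2+\cos q-1)+I^2/2+\eps\cos q\,(a_{00}+a_{10}\cos\varphi+a_{01}\cos s)$ with $a_{10}a_{01}\neq0$.
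Delshams and Schaefer proved that the action $I$ can cross any given bounded interval when $\eps$ is small in terms of that interval. We prove that for every \emph{fixed} small $\eps\ne0$ one trajectory crosses the whole real line, with $I(t)=\pm\rho^{-1}\log|t|+O(1)$ as $t\to\pm\infty$ and $\rho=\pi/2+O(\eps)$. Logarithmic growth is the fastest possible when $p$ is bounded. The result also holds for Arnold's original example.

We first obtain an asymptotic formula for the scattering map that remains valid for arbitrarily large actions, where the jump of $I$ is exponentially small. We then combine this map with the inner map, and finally compute the time of diffusion.
\end{abstract}

\section{Introduction}

The question addressed here is how far the action of an \emph{a priori} unstable system with $2+1/2$ degrees of freedom can drift once the size of the perturbation has been fixed. We work with
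\begin{equation}\label{H}
H_\eps=\sigma\Big(\frac{p^2}2+\cos q-1\Big)+\frac{I^2}2+\eps(\cos q-\kappa)\,g(\varphi,s),\qquad
g=a_{00}+a_{10}\cos\varphi+a_{01}\cos s,
\end{equation}
where $p,I\in\mathbb R$, $q,\varphi\in\mathbb T$, $s=\nu t$, $\nu>0$, $\sigma=\pm1$ and $\kappa\in\{0,1\}$. The case $\kappa=0$, $\nu=1$ is the family of Delshams and Schaefer \cite{DS17}. The case $\kappa=1$ contains Arnold's example \cite{Arn}.

Theorem 1 of \cite{DS17} states that if $a_{10}a_{01}\ne0$, then for each $I^*$ and $0<|\eps|<\eps^*(I^*)$ some trajectory goes from $I\le-I^*$ to $I\ge I^*$. The estimate of $\eps^*(I^*)$ given there is exponentially small in $I^*$. The reason is that first order theory predicts a jump of size $\eps Ie^{-\pi I/2}$ along a homoclinic orbit, with an error $O(\eps^2)$. For fixed $\eps$, it therefore gives no information beyond $I\sim\log(1/|\eps|)$. Our main result removes the dependence on $I^*$.

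\begin{theorem}\label{main}
Assume $a_{10}a_{01}\neq0$. There is $\eps^*=\eps^*(a_{00},a_{10},a_{01},\nu)>0$ such that the following holds for every $\eps$ with $0<|\eps|<\eps^*$.
\begin{itemize}
\item[a)] There are a number $\rho=\pi/2+O(\eps)$ and a trajectory of \eqref{H}, with $p(t)$ bounded, such that
\[
I(t)=\frac{\sgn t}{\rho}\,\log|t|+O(1)\qquad\text{as }t\to\pm\infty .
\]
\item[b)] Every trajectory with $p(t)$ bounded satisfies $|I(t)|=O(\log|t|)$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The new statement is a). Part b) follows from Neishtadt's averaging theorem \cite{Nei}, and shows that the order of growth in a) is optimal. The hypothesis is necessary for a): $I$ is conserved if $a_{10}=0$, and $H_\eps$ is conserved if $a_{01}=0$.
\end{remark}

\begin{corollary}
For every $\epsilon>0$ there is $\mu^*(\epsilon)>0$ such that, for $0<|\mu|<\mu^*$, Arnold's Hamiltonian
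\[
\tfrac12(I_1^2+I_2^2)+\epsilon(\cos\varphi_1-1)\big(1+\mu(\sin\varphi_2+\cos t)\big)
\]
has a trajectory with $I_2(t)\to\pm\infty$ as $t\to\pm\infty$.
\end{corollary}

Indeed, in the time $\sqrt\epsilon\,t$ and with $\varphi=\varphi_2-\pi/2$, this is \eqref{H} with $\sigma=\kappa=a_{10}=a_{01}=1$, $a_{00}=0$, $\nu=\epsilon^{-1/2}$ and $\eps=\mu$.

There is a large literature on drift over bounded intervals. The theorem of \cite{DS17} was extended to any two independent harmonics in \cite{DS18}. General or generic perturbations are treated in \cite{CY,Tre,DLS06,GLS}, and analytic ones in \cite{CL,DZ}. In these works, as in \cite{Arn}, the range of the action is chosen before the size of the perturbation. Unbounded orbits are known in Mather's problem on perturbed geodesic flows \cite{BT,DLS00}, where the gain per excursion is not exponentially small. To our knowledge they were not known for \eqref{H}.

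The main step is a formula for the scattering map. Let $(\phi,\omega)$ be angle and frequency on the normally hyperbolic invariant manifold (NHIM). We show in Theorem~\ref{scat} that a homoclinic excursion changes $\omega$ by
\[
-4\pi\eps a_{10}\,\omega e^{-\rho\omega}\big(\sin\phi+O(|\eps|+\omega e^{-\omega/2})\big),
\]
with no relation imposed between $\eps$ and $\omega$. Here $\pm i\rho$ are the complex singularities of a homoclinic orbit of the pendulum \emph{forced by the terms $a_{00}+a_{01}\cos s$}. These terms cannot be handled by expanding around the unperturbed separatrix, because $\rho-\pi/2$ gets multiplied by $\omega$ in the exponent.

Exponentially small splitting is well understood for one fast frequency \cite{Gel97,BFGS}. With a fast and a slow frequency it is studied in \cite{GGM,BB} and recently in \cite{Gul}. In those three papers the slow term tends to zero as the fast frequency grows, which is not the case here. Exponentially small effects in scattering maps are used for the three body problem in \cite{GPS}.

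We borrow several ideas. Continuing the invariant manifolds up to a distance $1/\omega$ from the singularities, and measuring their difference by an almost conserved symplectic product, goes back to Lazutkin and Gelfreich \cite{Gel99}. The weighted Fourier norms are in the style of \cite{Sau,BFGS}. Choosing each waiting time according to the current phase is in the spirit of \cite{Tre}, and the shadowing argument is a version of those in \cite{GT,GLS}.

We close with the limits of the result. We do not treat the cases of \cite{DS18} in which both harmonics depend on $\varphi$. We do not claim that $1/\rho$ is the best constant among all trajectories. Finally, $\eps^*$ depends on $\nu$, so nothing is claimed about the \emph{a priori} stable limit $\epsilon\to0$ of Arnold's example.

\section{The system}

Put $(c,a,b)=\sigma\eps(a_{00},a_{10},a_{01})$ and $f(t)=1+c+b\cos\nu t$. The equations of motion are
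\begin{equation}\label{ode}
\ddot q=(f(t)+a\cos\varphi)\sin q,\qquad \ddot\varphi=\sigma a(\cos q-\kappa)\sin\varphi .
\end{equation}
We write them as $\ddot x=\cF(x,t)$ with $x=(q,\varphi)$. The momenta are $(p,I)=G\dot x$ with $G=\operatorname{diag}(\sigma,1)$, and the matrix $G\,\partial_x\cF$ is symmetric. If $x(t)$ is a solution, so are
\begin{equation}\label{rev}
x(-t)\qquad\text{and}\qquad (2\pi,0)-x(-t).
\end{equation}
For $\eps=0$ the pendulum has the homoclinic orbit $q_0(t)=4\arctan e^t$, with $\dot q_0=2/\cosh t$ and $\cos q_0=1-2/\cosh^2t$.

Throughout, $\eps\ne0$ is small. In Sections 2 and 3, the constants $C$ and those in $O(\cdot)$ depend only on $a_{00},a_{10},a_{01},\nu$, unless stated otherwise. In particular they depend neither on $\eps$ nor on the action.

Let $T=2\pi/\nu$ and let $\Phi$ be the map from $t=0$ to $t=T$. It leaves invariant the cylinder $\Lambda=\{p=q=0\}$, whose points we denote by $z=(\varphi,I)$.

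\begin{proposition}\label{nhim}
The cylinder $\Lambda$ is normally hyperbolic. Each $z\in\Lambda$ has one-dimensional fibres $W^u(z)$ and $W^s(z)$, formed by the points whose orbit approaches that of $z$ at least as fast as $e^{-|t|/2}$ in the past, respectively in the future. Pieces of fixed length of the fibres are $C^5$ jointly in the point, in $z$ and in $\eps$, with bounds independent of $z$.
\end{proposition}

\begin{proof}
For compact parts of $\Lambda$ this is the theorem on persistence and smoothness of a NHIM and its foliations \cite{Fen,HPS}, with $\eps$ as an extra central variable. It applies with any finite smoothness because the rates along $\Lambda$ tend to zero with $\eps$.

For the uniformity, note that all derivatives of positive order of the vector field are bounded independently of $I$. Hence $\Phi$ has uniformly bounded derivatives and is uniformly $O(\eps)$-close, in every $C^r$, to the unperturbed map. The latter commutes with $I\mapsto I+\nu$. After a translation, every part of $\Lambda$ is thus governed by a small perturbation of one and the same compact problem.
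\end{proof}

\section{Inner and outer dynamics}

\subsection{The inner map}\label{inner}

The inner map $R=\Phi|_\Lambda$ is the time-$T$ map of $\ddot\varphi=(1-\kappa)\eps a_{10}\sin\varphi$. Its rotational orbits have the form $\varphi_\omega(\theta+\omega t)$, where $\varphi_\omega(\phi)=\phi+v_\omega(\phi)$ and
\[
\omega^2v_\omega''=(1-\kappa)\eps a_{10}\sin(\phi+v_\omega).
\]
For $\omega\geq1$, the contraction principle in the space of odd periodic functions, with the norm $\sum_ke^{|k|}|v_k|$ on Fourier coefficients, gives a solution $v_\omega=O(\eps\omega^{-2})$. The map $(\phi,\omega)\mapsto(\varphi_\omega,\omega\varphi_\omega')$ is uniformly $O(\eps)$-close to the identity, together with its derivatives. In these coordinates
\[
R(\phi,\omega)=(\phi+T\omega,\omega).
\]
We denote by $\cT_\omega$ the invariant circle of frequency $\omega$. The same holds for $\omega\ge\omega_*$, for any fixed $\omega_*>0$, with constants depending on $\omega_*$.

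\subsection{Melnikov potential and scattering maps}\label{meln}

The Melnikov potential is
\[
\mathcal L(I,\varphi,s)=\int_{\mathbb R}(1-\cos q_0(t))\,g(\varphi+It,s+\nu t)\,dt=4a_{00}+A_{10}(I)\cos\varphi+A_{01}\cos s,
\]
with $A_{10}(I)=2\pi Ia_{10}/\sinh(\pi I/2)$ and $A_{01}=2\pi\nu a_{01}/\sinh(\pi\nu/2)$. Set
\[
M(\tau;\varphi,I)=\frac{\partial_\tau[\mathcal L(I,\varphi-I\tau,-\nu\tau)]}{\dot q_0(\tau)}
=\frac{\cosh\tau}2\big(IA_{10}(I)\sin(\varphi-I\tau)-\nu A_{01}\sin\nu\tau\big).
\]
Consider the point of $W^u(\varphi,I)$ with $q=q_0(\tau)$, $|\tau|\le1$. Integrating $\frac d{dt}(\dot q^2/2+\cos q)=\sigma\eps g\,\dot q\sin q$ along the separatrix gives Melnikov's formula: the signed distance from this point to $W^s(\Lambda)$ in the $p$ direction is $\eps M+O(\eps^2)$. By Proposition~\ref{nhim} and Taylor's formula in $\eps$, the remainder and its first derivatives are uniform in $I$.

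A simple zero $\tau^*$ of $M$ therefore gives a point where $W^u(z)$ crosses $W^s(\Lambda)$ transversally. This point lies on a fibre $W^s(S(z))$, and $S$ is the associated \emph{scattering map}. On compact families of simple zeros one has \cite{DLS06,DLS08,DS17}
\begin{equation}\label{S1}
S(z)=z+O(\eps),\qquad I(S(z))-I(z)=-\eps A_{10}(I)\sin(\varphi-I\tau^*)+O(\eps^2).
\end{equation}

As $I\to\infty$, $M$ converges in $C^1$ to $-\frac12\nu A_{01}\cosh\tau\sin\nu\tau$. So there are $\tau_0\in(0,1)$ and $\omega_0$, independent of $\eps$, with the following property. For $\omega\ge\omega_0$, each fibre $W^u(\phi,\omega)$ crosses $W^s(\Lambda)$ exactly once in $|\tau|\le\tau_0$, at an angle at least $|\eps|/C$. This defines a scattering map $S_\infty$ on the whole half cylinder $\omega\ge\omega_0$.

Over $|\tau|\le\tau_0$, the manifolds $W^{u,s}(\cT_\omega)$ are graphs $(p,I)=\alpha^{u,s}_\omega(q,\varphi)$. They are Lagrangian, since the symplectic form on them tends to zero under backward or forward iteration. Hence the Jacobian matrices $\nabla\alpha_\omega^{u,s}$ are symmetric. For $\eps=0$ both graphs are $(\sigma\dot q_0,\omega)$. Put $\beta=(\beta_q,\beta_\varphi)=\alpha^u_\omega-\alpha^s_\omega$. Then $\beta_q=\eps M+O(\eps^2)$ in $C^1$, and for $\tau_0$ small and $\omega_0$ large
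\begin{equation}\label{beta}
\|\beta\|_{C^2}\le C|\eps|,\qquad|\partial_q\beta_q|\ge|\eps|/C,\qquad\partial_\omega\alpha^s_\omega=(0,1)+O(\eps).
\end{equation}

\subsection{The scattering map for large actions}

\begin{theorem}\label{scat}
There are $\omega_0,\eps_0>0$ such that, for $0<|\eps|<\eps_0$ and all $\omega\ge\omega_0$, the point $(\phi',\omega')=S_\infty(\phi,\omega)$ satisfies
\[
\omega'-\omega=-4\pi\eps a_{10}\,\omega e^{-\rho\omega}\big(\sin\phi+O(|\eps|+\omega e^{-\omega/2})\big),
\]
where $\rho=\pi/2+O(\eps)$ is the number given by Lemma~\ref{forced}.
\end{theorem}

The proof occupies the rest of this section.

\subsubsection{The forced pendulum in complex time}

Given $\rho$, we use the notation
\[
\lambda=\frac\pi{2\rho},\qquad r(t)=\min(1,|t-i\rho|,|t+i\rho|),\qquad w_j(t)=e^{\re t/2}\,r(t)^{-j}.
\]

\begin{lemma}\label{forced}
There are $\rho=\pi/2+O(\eps)$ and a solution $q_*$ of $\ddot q=f(t)\sin q$, holomorphic in $|\im t|<\rho$ and real on $\mathbb R$, with $q_*(-t)=2\pi-q_*(t)$. For real $t\le0$, $q_*-q_0$ and its derivative are $O(\eps e^{t/2})$. In the half strip $\re t\le0$,
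\begin{equation}\label{qstar}
|\cos q_*(t)-\cos q_0(\lambda t)|\le C|\eps|w_2,\qquad
|\partial_t^j\sin q_*|+|\partial_t^j(\cos q_*-1)|\le Cw_{2+j}\quad(0\le j\le3).
\end{equation}
\end{lemma}

\begin{proof}
We first work on $\Sigma=\{\re t\le1,\ -1\le\im t\le\pi/2\}\setminus\{i\pi/2\}$, with $r$ replaced by $\min(1,|t-i\pi/2|)$ in the weights. Let $\chi=1/\cosh t$, so that $|\chi|\asymp e^{\re t}/r$. The formula
\begin{equation}\label{green}
u(t)=\chi(t)\int_{i\pi/2}^t\chi^{-2}(t')\int_{-\infty}^{t'}\chi(t'')h(t'')\,dt''\,dt'
\end{equation}
solves $\ddot u-u\cos q_0=h$. Take the inner integral along the real axis and then vertically, and the outer one along a segment. If $|h|\le w_2$, the inner integral is $O(e^{3\re t'/2}r^{-2})$ and the outer one is $O(e^{-\re t/2}r)$. Thus $|u|\le Cw_0$ and $|\dot u|\le Cw_1$.

For complex $|\gamma|\le1/2$, the function $q_0+u$ solves $\ddot q=f(t+\gamma)\sin q$ if
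\[
\ddot u-u\cos q_0=(f(t+\gamma)-1)\sin(q_0+u)+\sin q_0\,(\cos u-1)+\cos q_0\,(\sin u-u).
\]
On a ball $|u|\le C|\eps|w_0$, the right side has Lipschitz constant $O(\eps)$ from the weight $w_0$ to the weight $w_2$. At $u=0$ it is $O(\eps w_2)$. Hence there is a solution $u_\gamma$, holomorphic in $\gamma$, with $u_\gamma=O(\eps w_0)$ and $\dot u_\gamma=O(\eps w_1)$. By Rouch\'e's theorem, $(q_0+u_\gamma)(-\gamma)=\pi$ for some $\gamma=O(\eps)$. Define $q_*(t)=(q_0+u_\gamma)(t-\gamma)$. It solves $\ddot q=f(t)\sin q$, and $q_*(0)=\pi$.

On $(-\infty,0]$ the difference $d=q_*-\overline{q_*}$ is $O(e^{t/2})$, vanishes at $0$, and satisfies $|\ddot d-d\cos q_0|\le C|\eps||d|$. It is given by \eqref{green} with the outer integral started at $0$. So $\sup|d|e^{-t/2}\le C|\eps|\sup|d|e^{-t/2}$, and $d=0$. Thus $q_*$ is real on the real axis. Also $2\pi-q_*(-t)$ is a solution with the same Cauchy data at $0$, so it equals $q_*$.

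It follows that $|\cos q_*|$ is symmetric about the imaginary axis. Put $\rho=\pi/2+\im\gamma$. On the edge $\im t=\rho$, $|\re t|<1/2$, this function blows up only at $\gamma+i\pi/2$. Therefore $\re\gamma=0$. The two symmetries extend $q_*$ to the whole strip.

For $0\le\im t<\rho$ and $\re t\le0$ we have $\cos q_*(t)=\cos q_0(t-\gamma)+O(\eps w_2)$, and
\[
\cos q_0(t-\gamma)-\cos q_0(\lambda t)=\frac2{\sinh^2(t-i\rho)}-\frac2{\sinh^2(\lambda(t-i\rho))}=O(\eps w_2).
\]
This is the first bound in \eqref{qstar}. The case $j=0$ of the second bound, and $|\dot q_*|\le Cw_1$, follow from the bounds on $u_\gamma$. The cases $j=1,2,3$ follow by differentiating and using the equation. Complex conjugation gives the lower half of the strip.
\end{proof}

\subsubsection{The unstable manifold up to the singularities}

Let $\omega\ge1$, $D=\partial_t+\omega\partial_\phi$ and $\Pi=\{\re t\le0,\ |\im t|\le\rho-1/\omega\}$. If $x(t,\phi)$ solves $D^2x=\cF(x,t)$, then $x(t,\theta+\omega t)$ solves \eqref{ode} for each $\theta$. For $h=\sum_kh_k(t)e^{ik\phi}$, with $h_k$ continuous on $\Pi$ and holomorphic inside, set
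\[
\|h\|=\sum_ke^{|k|}\sup_\Pi|h_k|,\qquad\|h\|_j=\sum_ke^{|k|}\sup_\Pi|h_k|/w_j .
\]
Since $1/\omega\le r\le1$ on $\Pi$, we have
\[
\|h\tilde h\|_j\le\|h\|\,\|\tilde h\|_j,\qquad\|h\|\le\omega^j\|h\|_j,\qquad\|h\|_{j+1}\le\|h\|_j\le\omega\|h\|_{j+1}.
\]
The norm $\|\cdot\|$ is an algebra norm, and multiplication by a function of $t$ bounded by $r^{-2}$ maps $\|\cdot\|_2$ to $\|\cdot\|_4$.

\begin{lemma}\label{unst}
There is a solution $x^u=(q^u,\varphi^u)$ of $D^2x=\cF(x,t)$ on $\Pi\times\mathbb T$, real for real arguments, with the following properties.
\begin{itemize}
\item[i)] The function $\hat x=x^u-(q_*,\phi)$ satisfies $\|\hat x\|\le C|\eps|$ and $\|D\hat x\|\le C|\eps|\omega$. The mean of $\hat x(0,\cdot)$ is zero.
\item[ii)] Up to an error $O(\eps^2\omega)$ in the norm $\|\cdot\|$,
\[
D\varphi^u=\omega\varphi_\omega'(\phi)+\sigma a\int_{-\infty}^0(\cos q_*(t+t')-1)\sin(\phi+\omega t')\,dt'.
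\]
\item[iii)] For $\omega\ge\omega_0$, one has $GDx^u=\alpha^u_\omega(x^u)$ at $t=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We look for $x=(q_*+u,\varphi_\omega+v)$. With $L=D^2-\lambda^2\cos q_0(\lambda t)$, the equations become
\begin{equation}\label{uv}
Lu=a\sin q_*\cos\phi+N_1,\qquad D^2v=\sigma a(\cos q_*-1)\sin\phi+N_2,
\end{equation}
where
\begin{align*}
N_1={}&\big(f\cos q_*-\lambda^2\cos q_0(\lambda t)\big)u+f\big[\sin q_*(\cos u-1)+\cos q_*(\sin u-u)\big]\\
&+a\big[\cos(\varphi_\omega+v)\sin(q_*+u)-\cos\phi\sin q_*\big],\\
N_2={}&\sigma a\big[(\cos(q_*+u)-1)\sin(\varphi_\omega+v)-(\cos q_*-1)\sin\phi\big]\\
&+\sigma a(1-\kappa)\big[\sin(\varphi_\omega+v)-\sin\varphi_\omega\big].
\end{align*}
Consider a ball $\|(u,v)\|_2\le C_0|\eps|\omega^{-2}$, on which $\|(u,v)\|\le C_0|\eps|$. By \eqref{qstar} and $v_\omega=O(\eps\omega^{-2})$, the map $N=(N_1,N_2)$ satisfies $\|N(0,0)\|_4\le C\eps^2\omega^{-2}$. Its Lipschitz constant on the ball, from $\|\cdot\|_2$ to $\|\cdot\|_4$, is at most $C(1+C_0)|\eps|$ when $C_0|\eps|\le1$.

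\emph{Right inverses.} Define two right inverses of $D$ by
\[
(\cI h)_k(t)=\int_{-\infty}^te^{ik\omega(t'-t)}h_k(t')\,dt',\qquad
(\cJ h)_k(t)=\int_{t_k}^te^{ik\omega(t'-t)}h_k(t')\,dt'.
\]
The first path is horizontal. For $k\ne0$, the second starts at $t_k=-1+i(\rho-1/\omega)\sgn k$, goes vertically to $-1+i\im t$, and then horizontally to $t$. For $k=0$ it starts at $t_0=0$, goes to $-1$, and continues in the same way. On all these paths the exponential has modulus at most $1$.

Now let $\chi=1/\cosh\lambda t$, so that $|\chi|\asymp e^{\lambda\re t}/r$. Since $L(\chi w)=\chi^{-1}D(\chi^2Dw)$, the operators
\[
\mathcal G_1h=\chi\,\cJ\big(\chi^{-2}\,\cI(\chi h)\big),\qquad\mathcal G_2h=\cI^2h
\]
are right inverses of $L$ and $D^2$. If $|h_k|\le w_4$, the $k$th coefficient of $\cI(\chi h)$ is $O(e^{(\lambda+1/2)\re t}r^{-4})$. That of $\cJ(\chi^{-2}\cI(\chi h))$ is then $O(e^{(1/2-\lambda)\re t}r^{-1})$, because $\lambda>3/4$. Moreover $\|\cI h\|_{j-1}\le C\|h\|_j$ for $j\ge2$. Hence
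\[
\|\mathcal G_ih\|_2+\|D\mathcal G_ih\|_3\le C\|h\|_4\qquad(i=1,2),
\]
and $\mathcal G_1h$ has zero mean at $t=0$.

\emph{The oscillating terms.} For a function $h(t)$, direct computation gives
\[
D^2\Big[-\omega^{-2}\big(h\pm2i\omega^{-1}\dot h\big)e^{\pm i\phi}\Big]=\big(h+3\omega^{-2}\ddot h\mp2i\omega^{-3}\dddot h\big)e^{\pm i\phi}.
\]
Apply this to $h=\sin q_*$ and $h=\cos q_*-1$, and use \eqref{qstar} and $\omega r\ge1$. We obtain a pair $U$, containing only the harmonics $\pm1$, with $\|U\|_2+\omega^{-1}\|DU\|_2\le C|\eps|\omega^{-2}$. It solves \eqref{uv} without the terms $N_i$, up to an error $e$ with $\|e\|_4\le C|\eps|\omega^{-2}$.

\emph{Conclusion.} Fix $C_0$ large and then take $\eps$ small, both independently of $\omega$. The map $(u,v)\mapsto U+(\mathcal G_1,\mathcal G_2)(N(u,v)-e)$ is a contraction of the ball, and it preserves reality. Its fixed point solves \eqref{uv} and satisfies
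\[
\|(u,v)\|_2\le C|\eps|\omega^{-2},\qquad\|D(u,v)\|_2\le C|\eps|\omega^{-1},\qquad\|N\|_4\le C\eps^2\omega^{-2}.
\]
This gives the bounds in i). Since $Dv$ decays as $\re t\to-\infty$, we have $Dv=\cI D^2v$. Together with $\|\cI N_2\|\le C\omega^3\|N_2\|_4\le C\eps^2\omega$, this gives ii).

The mean of $u(0,\cdot)$ is zero. The mean $\phi_0$ of $v(0,\cdot)$ is real and $O(\eps\omega^{-2})$. Put $x^u(t,\phi)=x(t,\phi-\phi_0)$. Then $\hat x(0,\cdot)$ has zero mean, and the estimates are unaffected.

Finally, for real $t\le0$ the solutions $x^u(t,\theta+\omega t)$ stay $O(\eps)$-close to the separatrix and approach orbits of $\cT_\omega$ as $e^{t/2}$. This gives iii).
\end{proof}

\subsubsection{The difference of the manifolds}

By \eqref{rev}, $x^s(t,\phi)=(2\pi,0)-x^u(-t,-\phi)$ is a solution on $-\Pi$, and $GDx^s=\alpha^s_\omega(x^s)$ at $t=0$. The difference $\Delta=x^u-x^s$ is defined on a segment of the imaginary axis. The function $\Delta(0,\cdot)$ is even, with zero mean by Lemma~\ref{unst}\,i), and $D\Delta(0,\cdot)$ is odd. So both have zero mean. On $t=iy$, every solution of $Dh=\tilde h$ satisfies
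\begin{equation}\label{modes}
(\partial_y-k\omega)h_k=i\tilde h_k .
\end{equation}
For a constant $K\ge1$ and $\omega\ge K$, put
\[
Y=\rho-K/\omega,\qquad\vartheta(y)=e^{-\frac23\omega(Y-|y|)},\qquad
\|h\|_\vartheta=\sum_ke^{|k|}\sup_{|y|\le Y}\frac{|h_k(iy)|}{\vartheta(y)} .
\]

\begin{lemma}\label{upper}
One can fix $K$, independently of $\eps$ and $\omega$, so that $\|\Delta\|_\vartheta+\omega^{-1}\|D\Delta\|_\vartheta\le C|\eps|$.
\end{lemma}

\begin{proof}
We have $D^2\Delta=B\Delta$ with $B=\int_0^1\partial_x\cF(x^s+l\Delta,t)\,dl$. By \eqref{qstar} and Lemma~\ref{unst}\,i), the norm $\|\cdot\|$ of $B$, taken over $|y|\le Y$, is at most $C\omega^2/K^2$, with $C$ independent of $K$. Hence $V=(\Delta,K\omega^{-1}D\Delta)$ satisfies
\[
DV=\omega AV,\qquad A=\begin{pmatrix}0&K^{-1}\\K\omega^{-2}B&0\end{pmatrix},\qquad\|AV\|_\vartheta\le\frac CK\|V\|_\vartheta .
\]
Integrate \eqref{modes} from $y=Y$ if $k>0$, from $y=-Y$ if $k<0$, and from $y=0$ if $k=0$. For $k>0$ this gives
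\[
V_k(iy)=e^{-k\omega(Y-y)}V_k(iY)-i\omega\int_y^Ye^{-k\omega(y'-y)}(AV)_k(iy')\,dy',
\]
and the case $k<0$ is symmetric. For $k=0$ we get $V_0(iy)=i\omega\int_0^y(AV)_0\,dy'$, since $V_0(0)=0$. For $k>0$,
\[
e^{-k\omega(Y-y)}\le\vartheta(y),\qquad\omega\int_y^Ye^{-k\omega(y'-y)}\vartheta(y')\,dy'\le3\vartheta(y),
\]
and also $\omega|\int_0^y\vartheta|\le\frac32\vartheta(y)$. The values $V(\pm iY,\cdot)$ are $O(K\eps)$ by Lemma~\ref{unst}\,i). Therefore $\|V\|_\vartheta\le CK|\eps|+(3C/K)\|V\|_\vartheta$. The norm is finite, so it suffices to take $K\geq6C$.
\end{proof}

From now on $K$ is fixed and $\omega_0\ge K$. At $t=0$, Lemma~\ref{upper} gives
\begin{equation}\label{E}
\Delta,\ D\Delta,\ \partial_\phi\Delta,\ \partial_\phi D\Delta=O(\cE),\qquad\cE:=|\eps|\,\omega e^{-2\rho\omega/3}.
\end{equation}
This is larger than the true splitting, but its square is negligible. We exploit this through the symplectic product
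\[
\Theta=\partial_\phi x^s\cdot GD\Delta-\partial_\phi Dx^s\cdot G\Delta .
\]

\begin{lemma}\label{theta}
$\displaystyle\Theta(0,\phi)=-\eps a_{10}\frac{2\pi\omega}{\sinh\rho\omega}\sin\phi+O(\eps^2\omega e^{-\rho\omega})$.
\end{lemma}

\begin{proof}
Since $D^2\partial_\phi x^s=\partial_x\cF(x^s,t)\,\partial_\phi x^s$ and $G\,\partial_x\cF$ is symmetric,
\[
D\Theta=\partial_\phi x^s\cdot G\big(\cF(x^u,t)-\cF(x^s,t)-\partial_x\cF(x^s,t)\Delta\big).
\]
The second derivatives of $\cF$ between $x^s$ and $x^u$ have norm $O(\omega^2)$. Lemma~\ref{upper} then gives $|(D\Theta)_k(iy)|\le c_k\eps^2\omega^2\vartheta(y)^2$ with $\sum c_k\le C$; the factors $e^{|k|}$ in the norms absorb the derivative $\partial_\phi$. By \eqref{modes}, for $k\ge1$,
\begin{equation}\label{down}
\big|\Theta_k(0)-e^{-k\omega Y}\Theta_k(iY)\big|\le c_k\eps^2\omega^2\int_0^Ye^{-\omega y-\frac43\omega(Y-y)}dy\le3c_k\eps^2\omega e^{-\omega Y}.
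\end{equation}

We now compute $\Theta$ at $t=iY$, with errors measured by the sum of the moduli of the Fourier coefficients. By Lemma~\ref{unst}\,i), $\Theta=D\varphi^u-D\varphi^s+O(\eps^2\omega)$. Apply Lemma~\ref{unst}\,ii) to both terms, recalling that $\varphi_\omega'$ and $\cos q_*$ are even. This gives
\[
\Theta(iY,\phi)=\sigma a\int_{\mathbb R}(\cos q_*(iY+t')-1)\sin(\phi+\omega t')\,dt'+O(\eps^2\omega).
\]
By \eqref{qstar}, replacing $\cos q_*(t)-1$ by $-2/\cosh^2\lambda t$ costs another $O(\eps^2\omega)$. The integral contains only the harmonics $\pm1$. Shifting the contour to the real axis,
\[
\int_{\mathbb R}\frac{2e^{i\omega t'}\,dt'}{\cosh^2\lambda(iY+t')}=e^{\omega Y}\frac{2\pi\omega}{\lambda^2\sinh\rho\omega}.
\]
Insert this in \eqref{down}, and use $\lambda=1+O(\eps)$, $\sigma a=\eps a_{10}$ and $e^{-\omega Y}=e^Ke^{-\rho\omega}$. This proves the claim for the harmonics $k\ge1$. Those with $k\le-1$ follow because $\Theta(0,\cdot)$ is real.

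Finally, by the definition of $x^s$, the quantity $-\Theta(0,-\phi)$ is given by the same expression as $\Theta(0,\phi)$, with $x^u$ in place of $x^s$ in the first factors. By \eqref{E} the two differ by $O(\cE^2)$. Hence $\Theta_0(0)=O(\cE^2)=O(\eps^2\omega e^{-\rho\omega})$.
\end{proof}

\subsubsection{Proof of Theorem \ref{scat}}

Let $X(\psi)=x^u(0,\psi)$, so that $X=(\pi,\psi)+O(\eps)$ and $X'=(0,1)+O(\eps)$. At $t=0$,
\[
\beta(X)=GD\Delta-\big(\alpha^s_\omega(x^u)-\alpha^s_\omega(x^s)\big).
\]
By \eqref{E}, $\beta(X)$ and its derivative in $\psi$ are $O(\cE)$. Expand the bracket to first order in $\Delta$. Use that $\nabla\alpha^s_\omega$ is symmetric, that $\nabla\alpha_\omega^s\,\partial_\phi x^s=G\partial_\phi Dx^s$, and that $X'=\partial_\phi x^s+O(\cE)$. We get
\begin{equation}\label{bX}
\beta(X)\cdot X'=\Theta(0,\psi)+O(\cE^2).
\end{equation}

Let $\tilde X$ be the position of the homoclinic point on $W^u(\phi,\omega)$. We can write $\tilde X=X(\psi)+(\zeta,0)$ with $\psi=\phi+O(\eps)$. The point lies on $W^u(\cT_\omega)\cap W^s(\cT_{\omega'})$, so by \eqref{beta}
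\[
\beta(\tilde X)=\alpha^s_{\omega'}(\tilde X)-\alpha^s_\omega(\tilde X)=(\omega'-\omega)\big((0,1)+O(\eps)\big).
\]
Comparing with $\beta(X)=O(\cE)$ and using \eqref{beta} again, the two components give
\[
|\omega'-\omega|\le C(\cE+|\eps\zeta|),\qquad|\eps\zeta|\le C(\cE+|\eps||\omega'-\omega|).
\]
Therefore $|\zeta|\le C\cE/|\eps|$. Since $\nabla\beta$ is symmetric, $\partial_q\beta(X)\cdot X'=\frac d{d\psi}\beta_q(X)=O(\cE)$. Taylor's formula and \eqref{bX} now yield
\[
(\omega'-\omega)(1+O(\eps))=\beta(\tilde X)\cdot X'=\beta(X)\cdot X'+O(\cE\zeta)+O(\eps\zeta^2)=\Theta(0,\psi)+O(\cE^2/|\eps|).
\]
As $\rho\ge3/2$, we have $\cE^2/|\eps|\le|\eps|\omega e^{-\rho\omega}\cdot\omega e^{-\omega/2}$. Lemma~\ref{theta} completes the proof. \qed

\section{Arnold diffusion}

Translating $\varphi$ by $\pi$, or $t$ by $\pi/\nu$, reverses the sign of $a_{10}$, or of $a_{01}$. Neither affects Theorem~\ref{main}, so we assume
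\[
\eps a_{10}<0,\qquad a_{10}a_{01}>0 .
\]
We fix $\omega_0$ and restrict $\eps$ so that Theorem~\ref{scat} reads
\begin{equation}\label{jump}
\Big|\frac{\omega'-\omega}{\delta(\omega)}-\sin\phi\Big|\le\frac1{25}\quad(\omega\ge\omega_0),\qquad\delta(\omega):=4\pi|\eps a_{10}|\,\omega e^{-\rho\omega}.
\end{equation}
The number $\omega_0$ does not depend on $\eps$.

For bounded actions we use a local scattering map $S_0$. It is associated with the zero $\tau^*(\varphi,I)$ of $M$ such that $\tau^*(0,I)=0$. This zero is simple, because $I^2A_{10}+\nu^2A_{01}\ne0$. So $S_0$ is defined for $|\varphi|\le3\varphi_*$ and $0\le I\le\omega_0+2$, for some small $\varphi_*>0$ independent of $\eps$. By \eqref{S1} and implicit differentiation, it changes $I$ by
\begin{equation}\label{local}
|\eps|\big(m(I)\varphi+O(\varphi^2)+O(\eps)\big),\qquad m(I)=\frac{\nu^2A_{01}\,|A_{10}(I)|}{I^2A_{10}(I)+\nu^2A_{01}}>0 .
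\end{equation}

\subsection{Two lemmas on the inner and outer steps}

Parametrize the local fibres of $z$ by their $q$ coordinate, as $\iota^u(\xi,z)$ and $\iota^s(\eta,z)$. The map $(\xi,\eta,z)\mapsto\iota^u(\xi,z)+\iota^s(\eta,z)-z$ gives coordinates near $\Lambda$, with uniform bounds, in which
\[
\Phi(\xi,\eta,z)=(\xi A_1,\ \eta A_2,\ R(z)+\xi\eta A_3).
\]
The functions $A_i$ are uniformly $C^1$. For $|\xi|,|\eta|\le r_0$, with $r_0$ and $\eps$ small, we have $A_1\ge e^{3T/4}$ and $|A_2|\le e^{-3T/4}$. The derivative of $R$ is $O(\eps)$-close to a fixed shear, so it has norm at most $e^{T/10}$ after a rescaling of $I$ in the metric.

The \emph{slope} of a vector is $\max(|d\eta|,|dz|)/|d\xi|$. An \emph{admissible arc over} $z\in\Lambda$ is a $C^1$ graph over $|\xi|\le r_0$, with $|\eta|\le r_0$ and slope at most $1$, whose point with $\xi=0$ lies on the local stable fibre of $z$.

\begin{lemma}\label{shadow}
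Let $S$ be $S_0$ or $S_\infty$. There are $n_0$ and $C$, depending on $\eps$ but not on $z$, with the following property. Let $\ell$ be an admissible arc over $z$, let $N\ge n_0$, and suppose that $R^Nz$ is in the domain of $S$. Then $\Phi^{N+n_0}\ell$ contains an admissible arc $\ell'$ over $R^{n_0}z'$, where
\[
|z'-S(R^Nz)|\le Ce^{-NT/2}.
\]
The orbit segments from $\ell$ to $\ell'$ satisfy $|p|\le C$ and $|I-I(z)|\le C$.
\end{lemma}

\begin{proof}
Differentiate the expression for $\Phi$. For $r_0$ small, a vector of slope $\varsigma$ at $(\xi,\eta,z)$ is mapped to one of slope
\begin{equation}\label{slope}
\varsigma'\le e^{-T/2}\varsigma+C|\eta|,
\end{equation}
provided that $\varsigma\le1$ or $\xi=0$. Slopes at most $1$ are therefore preserved, and such arcs are stretched in $\xi$. So $\Phi^n\ell$ contains an admissible arc over $R^nz$. Since $|\eta|\le r_0e^{-3nT/4}$ after $n$ iterates, \eqref{slope} shows that this arc is $O(e^{-nT/2})$-close in $C^1$ to the local unstable fibre of $R^nz$.

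A fixed number of iterates takes the local fibres past their homoclinic points. Hence $\Phi^N\ell$ contains an arc $O(e^{-NT/2})$-close in $C^1$ to a piece of $W^u(R^Nz)$, of fixed length, centred at the homoclinic point. That piece has bounded curvature and crosses $W^s(\Lambda)$ at an angle bounded below independently of $z$. For $N$ large, our arc therefore crosses $W^s(\Lambda)$ too, on a fibre $W^s(z')$ with $z'$ as stated. Its direction is uniformly transversal on a subarc of fixed length around the crossing.

A bounded number of iterates brings the crossing point into the chart, on $\xi=0$. By \eqref{slope}, a bounded number more makes the slope at most $1/2$ at that point, and hence at most $1$ on a subarc of fixed length. A bounded number more stretches this subarc into an admissible one.

Except for a bounded number of iterates, the orbit segments lie on admissible arcs over the orbit of $z$. Since $\dot p$ and $\dot I$ are bounded, the last claim follows.
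\end{proof}

For an integer $Q$, let $\cR=\{\nu j/n:\ j\in\mathbb Z,\ 1\le n\le Q\}$. Distinct points of $\cR$ are at least $\nu/Q^2$ apart.

\begin{lemma}\label{rot}
Let $d=\operatorname{dist}(\omega,\cR)>0$. Any $C/d$ consecutive points of an orbit of $\phi\mapsto\phi+T\omega$ meet every closed arc of length $2\pi/Q$. Here $C$ depends only on $Q$ and $\nu$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is $n\le Q$ such that $n\omega/\nu$ is within $1/Q$ of an integer. The $n$th iterate is then a rotation by an angle of modulus between $2\pi d/\nu$ and $2\pi/Q$.
\end{proof}

\subsection{Crossing the bounded actions}

Let $h_0=(1-\kappa)|\eps a_{10}|$. The function $J=\sqrt{I^2+2h_0(1-\cos\varphi)}$ is invariant under $R$. Define the windows
\[
\mathcal W_i=\{I\ge0,\ |\varphi-i\varphi_*|\le\varphi_*/10\},\qquad i=1,2 .
\]
We only use levels with $J^2\ge2h_0$. If $\kappa=0$, then in the windows $I/J=1+O(\varphi^2)$, $\partial_\varphi J=O(|\eps|^{1/2})$, and the second derivatives of $J$ are $O(|\eps|^{-1/2})$. If $\kappa=1$, then $J=I$ there. In both cases, \eqref{S1} and \eqref{local} show that $S_0$ changes $J$ by
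\[
|\eps|\big(m(J)\varphi+O(\varphi^2)+O(|\eps|^{1/2})\big).
\]
Fix $\varphi_*$ small and then take $\eps$ small. Then, for points of $\mathcal W_i$ with $J\le\omega_0+1$,
\begin{equation}\label{gain}
\frac{J(S_0z)-J(z)}{|\eps|\,m(J)\,\varphi_*}\in\Big[i-\frac15,\ i+\frac15\Big].
\end{equation}

Put $J_*=\varphi_*/(5T)$, and fix $Q$ with $2\pi/Q\le\min(\varphi_*/10,1/25)$. Call a level \emph{exceptional} if $J=2\sqrt{h_0}$, or if $J\ge J_*$ and $\omega\in\cR$. The first of these is the inner separatrix, or the circle $I=0$ if $\kappa=1$. Since $\omega=J+O(\eps)$ for $J\ge J_*$, exceptional levels are separated by a constant independent of $\eps$.

On any other level curve that meets $I>0$, every orbit of $R$ visits both windows infinitely often. For $J\ge J_*$ this follows from Lemma~\ref{rot} and $\phi=\varphi+O(\eps)$. For $J<J_*$, the inner flow is periodic and needs time at least $T$ to cross a window.

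Let $z_0=(\pi/2,0)$ if $\kappa=0$, and $z_0=(\varphi_*,0)$ if $\kappa=1$. Let $\ell_0$ be a short segment through $z_0$ in the $q$ direction. Note that $p=I=0$ on $\ell_0$.

\begin{proposition}\label{bounded}
Some iterate of $\ell_0$ contains an admissible arc over a point with $\omega\ge\omega_0$ and $\omega\notin\cR$.
\end{proposition}

\begin{proof}
The segment is transversal to $W^s(\Lambda)$. By \eqref{slope}, an iterate of it contains an admissible arc over an iterate of $z_0$. If $\kappa=0$, the level of $z_0$ has $J^2=2h_0$ and is not exceptional. If $\kappa=1$, then $z_0$ is a fixed point of $R$ in $\mathcal W_1$. One application of Lemma~\ref{shadow} then leads to a level with $0<J=O(\eps)$, which is not exceptional.

Suppose that we have an admissible arc over a point $z$ of a non-exceptional level with $J\le\omega_0+1$. For $i=1,2$, choose $N$ very large with $R^Nz\in\mathcal W_i$, and apply Lemma~\ref{shadow} with $S_0$. By \eqref{gain} we obtain admissible arcs over two different levels. Both exceed $J$ by at least $|\eps|\varphi_*\min m/2$ and by at most $O(\eps)$, and both level curves meet $I>0$. At most one of them is exceptional, so we continue with the other. After finitely many steps $J>\omega_0+1$.
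\end{proof}

\subsection{Going to infinity}

From now on $\eps$ is fixed, small enough for all the above and for $\delta(\omega)<\nu/Q^2$ to hold for all $\omega\geq\omega_0$. Constants may now depend on $\eps$. Choose $C_1$ such that, for $\omega\geq\omega_0$ and $N\ge C_1\omega$, Lemma~\ref{shadow} applies and its error in the frequency is at most $\delta(\omega)/25$.

Let $\ell_j$ be an admissible arc over a point $z_j$ of frequency $\omega_j\ge\omega_0$, with $d_j=\operatorname{dist}(\omega_j,\cR)>0$. Proposition~\ref{bounded} provides $\ell_1$. By Lemma~\ref{rot}, each of the two arcs $|\phi-\pi/6|\le1/50$ and $|\phi-\pi/2|\le1/50$ contains a point $R^Nz_j$ with
\begin{equation}\label{N}
C_1\omega_j\le N\le C_1\omega_j+C/d_j .
\end{equation}
Write $\delta=\delta(\omega_j)$. By \eqref{jump} and Lemma~\ref{shadow}, the two choices give admissible arcs over frequencies in
\[
\omega_j+[0.4\,\delta,\ 0.6\,\delta]\qquad\text{and}\qquad\omega_j+[0.9\,\delta,\ 1.1\,\delta].
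\]
These two frequencies cannot both be within $\delta/10$ of $\cR$. Otherwise $\cR$ would contain two distinct points at distance less than $\delta$. We keep a choice that is not, and call it $N_j$, $\ell_{j+1}$, $\omega_{j+1}$. Thus
\begin{equation}\label{steps}
0.4\,\delta(\omega_j)\le\omega_{j+1}-\omega_j\le1.1\,\delta(\omega_j),\qquad d_{j+1}\ge\delta(\omega_j)/10 .
\end{equation}
Since $\delta$ is positive and continuous, $\omega_j\to\infty$.

The preimages of the arcs $\ell_j$ in $\ell_0$ are nested, nonempty and compact, so they have a common point. Along its forward trajectory $p$ is bounded, and
\begin{equation}\label{follow}
I(t)=\omega_j+O(1)\quad\text{while the trajectory goes from $\ell_j$ to $\ell_{j+1}$.}
\end{equation}
The initial velocity is zero, so $x(-t)=x(t)$ by \eqref{rev}. Hence $p$ and $I$ are odd in $t$, and $I(t)\to\pm\infty$ as $t\to\pm\infty$.

\section{The time of diffusion}

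\subsection{Proof of Theorem \ref{main} a)}

Let $n$ be a large integer. On $[n-1,n+1]$ we have $\delta(\omega)\asymp\delta(n)\asymp ne^{-\rho n}$. By \eqref{steps}, the number of $\omega_j$ in $[n,n+1)$ is comparable to $1/\delta(n)$. These points are at least $\delta(n)/C$ away from each other and from $\cR$. Since $\cR$ has a bounded number of points in each unit interval,
\[
\sum_{n\le\omega_j<n+1}\frac1{d_j}\le\frac C{\delta(n)}\sum_{1\le l\le C/\delta(n)}\frac1l\le\frac{Cn}{\delta(n)} .
\]
Step $j$ lasts $(N_j+n_0)T$. By \eqref{N}, the total time of the steps with $\omega_j\in[n,n+1)$ is therefore comparable to
\[
n/\delta(n)\asymp e^{\rho n}.
\]
Summing over $n$, we find that $t\asymp e^{\rho\omega_j}$ during step $j$, for all large $j$. With \eqref{follow} this gives $I(t)=\rho^{-1}\log t+O(1)$ as $t\to+\infty$. The statement for $t\to-\infty$ follows because $I$ is odd. \qed

\subsection{Proof of Theorem \ref{main} b)}

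We use Neishtadt's theorem \cite{Nei} in the following form. Let $\tilde J+\mu H_1(\tilde J,\varphi,w;\mu)$ be a Hamiltonian, periodic in $\varphi$, where $w$ denotes further canonical pairs. Assume that $H_1$ is analytic and bounded, uniformly in $\mu$, on a fixed complex neighbourhood of a real domain. Then there is $c_1>0$ such that, for small $\mu$, the action $\tilde J$ changes by $O(\mu)$ during times up to $e^{c_1/\mu}$, as long as the trajectory stays in the domain.

Suppose $|p(t)|\le p_0$ for all $t$. Write $I=n+\tilde J$ with $|\tilde J|\le2$, and use the time $nt$. The system then has this form, with $\mu=1/n$. The action conjugate to $s$ enters linearly and does not affect the other variables, so no bound on it is needed. For large $n$, the action therefore needs time at least $e^{c_1n}/n$ to go from $n$ to $n+1$. The same holds for negative actions, by the symmetry $(\varphi,I)\mapsto(-\varphi,-I)$, and for negative times. Hence $|I(t)|=O(\log|t|)$. \qed

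\end{document}
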